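\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\tr}{\mathrm{tr}}

\title{On the numerical criterion for the J-equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Gao Chen's theorem that the J-equation on a compact K\"ahler manifold is solvable exactly when the pair of K\"ahler classes is uniformly J-stable. A subsolution is built from Yau's theorem, a finite-dimensional separation argument and a sup-convolution. The construction needs no continuity method, no twisted J-equation and no concentration of mass. It also gives the non-uniform criterion conjectured by Lejmi and Sz\'ekelyhidi and proved by Song.
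\end{abstract}

\section{Introduction}

The purpose of this paper is to give a short proof that the solvability of the J-equation is a stability condition. Let $M$ be a compact connected complex manifold of dimension $n$ with K\"ahler forms $\omega_0$ and $\chi$. The J-equation asks for a K\"ahler form $\omega_\varphi=\omega_0+\ddb\varphi$ such that
\[\tr_{\omega_\varphi}\chi=c_0,\qquad\text{where}\quad c_0=\frac{n\int_M\chi\wedge\omega_0^{n-1}}{\int_M\omega_0^n}.\]

Donaldson \cite{Donaldson} found this equation through a moment map. X.~X.~Chen \cite{XXChen} found it through the K-energy, which led him to the functional
\[\mathcal J_\chi(\varphi)=\frac1{n!}\int_M\varphi\sum_{k=0}^{n-1}\chi\wedge\omega_0^k\wedge\omega_\varphi^{n-1-k}-\frac{c_0}{(n+1)!}\int_M\varphi\sum_{k=0}^n\omega_0^k\wedge\omega_\varphi^{n-k}\]
on K\"ahler potentials. We write $\mathcal J_{\omega_0}$ for the case $\chi=\omega_0$, $c_0=n$. Song and Weinkove \cite{SongWeinkove} reduced the equation to the existence of a subsolution. Lejmi and Sz\'ekelyhidi \cite{LejmiSzekelyhidi} conjectured a criterion in terms of intersection numbers, and Collins and Sz\'ekelyhidi \cite{CollinsSzekelyhidi} proved it for toric manifolds. Gao Chen \cite{Chen} proved its uniform version in general. The uniformity was removed by Datar and Pingali \cite{DatarPingali} for projective manifolds and by Song \cite{Song} for K\"ahler manifolds. Recently Fu, Li, Zhang and Zhang \cite{FLZZ} treated a large class of Hessian type equations, using ideas of Tosatti \cite{Tosatti}.

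The proofs in \cite{Chen,DatarPingali,Song,FLZZ} follow the plan of Demailly and P\u aun \cite{DemaillyPaun}. They run a continuity method, solve auxiliary equations of the same type as the given one, and concentrate the mass of the solutions to obtain a singular subsolution. We dispense with all three steps. The only equation solved in our construction of the subsolution is the Calabi-Yau equation. The result we reprove is Theorem 1.1 of \cite{Chen}.

\begin{theorem}[Main Theorem]\label{main}
The following conditions are equivalent.

(1) The equation $\tr_{\omega_\varphi}\chi=c_0$ has a smooth solution with $\omega_\varphi>0$, unique up to a constant.

(2) The same holds for the equation $n\chi\wedge\omega_\varphi^{n-1}=c_0\omega_\varphi^n$.

(3) $\mathcal J_\chi$ has a smooth critical point, unique up to a constant.

(4) $\mathcal J_\chi$ is coercive: $\mathcal J_\chi\ge\epsilon\mathcal J_{\omega_0}-C$ for some constants $\epsilon>0$ and $C$.

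(5) $(M,[\omega_0],[\chi])$ is uniformly J-stable: for some $\epsilon>0$, every K\"ahler test configuration satisfies $J_{[\chi]}(\mathcal X,\Omega)\ge\epsilon J_{[\omega_0]}(\mathcal X,\Omega)$, in the sense of Definitions 2.10 and 6.3 of \cite{DervanRoss}.

(6) $(M,[\omega_0],[\chi])$ is uniformly slope J-stable: for some $\epsilon>0$, the inequality in (5) holds for the degenerations to the normal cones of all subvarieties of $M$ (Example 2.11 (ii) of \cite{DervanRoss}).

(7) For some $\epsilon>0$, every subvariety $V$ of dimension $p=1,\dots,n$ satisfies
\[\int_V(c_0-(n-p)\epsilon)\omega_0^p-p\chi\wedge\omega_0^{p-1}\ge0.\]
\end{theorem}

\begin{remark}
The content of the theorem is that (7) implies (1). The other implications go back to earlier work, and we go through them in Section 5. If $n=1$, then $\chi/c_0$ solves the equation, so we assume $n\ge2$ until Section 5.
\end{remark}

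We will prove the following statement, whose hypothesis is weaker than (7). It is due to Song \cite{Song}.

\begin{theorem}\label{subsolution}
Suppose that
\begin{equation}\label{numerical}
\int_Vc_0\omega_0^p-p\chi\wedge\omega_0^{p-1}>0
\end{equation}
for every irreducible subvariety $V\subset M$ of dimension $p=1,\dots,n-1$. Then there is a K\"ahler form $\omega\in[\omega_0]$ with
\begin{equation}\label{cone}
c_0\omega^{n-1}-(n-1)\chi\wedge\omega^{n-2}>0.
\end{equation}
\end{theorem}

As in \cite{Chen}, we express (\ref{cone}) by a convex function. For positive Hermitian forms $A$ and $\gamma$ on a complex vector space $T$ of dimension $p\le n$, let
\[P_\gamma(A)=\max\{\tr_{A|_W}(\gamma|_W):W\subset T\text{ a subspace},\ \dim W\le n-1\}.\]
Here $n$ is always the dimension of $M$.

\begin{lemma}\label{P}
(a) $P_\gamma(A)$ is convex, non-increasing and homogeneous of degree $-1$ in $A$. It is non-decreasing and homogeneous of degree $1$ in $\gamma$. It does not increase when $A$ and $\gamma$ are restricted to a subspace.

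(b) If $\lambda_1\le\dots\le\lambda_p$ are the eigenvalues of $A$ with respect to $\gamma$, then $P_\gamma(A)=\sum_{i\le\min\{p,n-1\}}1/\lambda_i$. In particular $P$ is continuous, $P_\gamma(A)\le\tr_A\gamma$ with equality if $p<n$, and (\ref{cone}) is equivalent to $P_\chi(\omega)<c_0$.

(c) If $P_\gamma(A)\le b$, then $A\ge\gamma/b$. If moreover $A'\ge A-\eta\gamma$ with $0\le b\eta<1$, then $A'>0$ and $P_\gamma(A')\le b/(1-b\eta)$.
\end{lemma}
\begin{proof}
Matrix inversion is convex and reverses order, which gives (a). The formula in (b) is Ky Fan's maximum principle for the eigenvalues $1/\lambda_i$ of $\gamma$ with respect to $A$. It gives $A\ge\gamma/b$, hence $A'\ge(1-b\eta)A$, and (c) follows from (a).
\end{proof}

\begin{definition}\label{admissible}
Let $\theta$ and $\gamma$ be K\"ahler forms on a complex manifold of dimension at most $n$, and write $\theta_f=\theta+\ddb f$.

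A \emph{subsolution} for $(\theta,\gamma)$ is a smooth function $f$ with $\theta_f>0$ and $P_\gamma(\theta_f)<c_0$.

A continuous function $w$ is \emph{admissible} for $(\theta,\gamma)$ at a point $x_0$ if there are arbitrarily small coordinate balls $B$ centered at $x_0$, each with a subsolution $f$ defined near $\overline B$, such that
\[f(x_0)>w(x_0)\qquad\text{and}\qquad f<w\ \text{ on }\partial B.\]
\end{definition}

The proof of Theorem \ref{subsolution} has three steps. In the first two, $X$ is a compact connected manifold of dimension $p$, $1\le p\le n$, with K\"ahler forms $\theta$ and $\gamma$. We put
\[dV=\frac{\gamma^p}{\int_X\gamma^p},\qquad\mu=\frac{p\int_X\gamma\wedge\theta^{p-1}}{\int_X\theta^p},\]
and we assume only that
\begin{equation}\label{slope}
\mu<c_0\ \text{ if }p<n,\qquad\mu=c_0\ \text{ if }p=n.
\end{equation}

\medskip
\noindent Step 1: Find K\"ahler forms which are subsolutions on average.

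\begin{theorem}\label{average}
Assume (\ref{slope}). There are a constant $b\in(0,c_0)$ and smooth functions $u_j$ with $\theta_{u_j}>0$, converging in $L^1$ to a $\theta$-plurisubharmonic function $u\le0$, such that for every continuous $g\ge0$,
\[\limsup_{j\to\infty}\int_XgP_\gamma(\theta_{u_j})\,dV\le b\int_Xg\,dV.\]
\end{theorem}

The point is that Yau's theorem lets us prescribe the volume form of $\theta_\varphi$, while the mean of $\tr_{\theta_\varphi}\gamma$ against this volume form is always $\mu$. So the inequality can be arranged for one $g$ at a time, and convexity does the rest. This is carried out in Section 2.

\begin{remark}
Solving a Monge-Amp\`ere equation adapted to a separating functional is an idea of Chiose \cite{Chiose} and Popovici \cite{Popovici}, who used Lamari's duality \cite{Lamari}. The closest result to Theorem \ref{average} is due to Liu \cite{Liu}. He combines a Lamari type duality over Gauduchon metrics with Monge-Amp\`ere equations to obtain a current $T\in[\theta]$ whose absolutely continuous part satisfies $\tr_T\gamma\le\mu$. This is essentially the case $p<n$. The strict bound $b<\mu$ needed for $p=n$ is obtained in \cite{Liu} by concentration of mass. Here it comes from one pointwise inequality.
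\end{remark}

\noindent Step 2: Regularize $u$ away from an analytic set.

\begin{theorem}\label{regular}
Assume (\ref{slope}). There are an analytic subset $Y\subsetneq X$ and continuous functions $w_r$ on $X$, $r>0$, such that:

(i) $w_r\to+\infty$ as $r\to0$, uniformly on compact subsets of $X\setminus Y$;

(ii) $w_r$ is admissible for $(\theta,\gamma)$ at every point where $w_r>0$.
\end{theorem}

The functions are given by one global formula,
\[w_r(x)=\max_{y\in X}\big(u(y)-\delta\log(r+D(x,y))\big),\]
where $D$ is comparable to the squared distance. The logarithm makes the loss of positivity $O(\delta)$, independently of $r$ and of the singularities of $u$. The details are in Section 3.

\begin{remark}
This formula replaces the comparison of local regularizations in different charts, which \cite{Chen} adapts from B\l{}ocki and Ko\l{}odziej \cite{BlockiKolodziej}. Other regularizations that preserve the subsolution condition were given by Fang and Ma \cite{FangMa}, using Demailly's exponential map, and by Liu \cite{Liu}, using Bergman kernels. They yield finer information, which we do not need. Sup-convolution is a standard tool for viscosity solutions \cite{CIL}, and the logarithmic weight plays the same role as in Kiselman's attenuation of singularities \cite{Kiselman}.
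\end{remark}

\noindent Step 3: Remove the analytic set by induction.

\begin{theorem}\label{induction}
Assume (\ref{numerical}). For every analytic subset $Z\subset M$ there is a smooth function on $M$ which is a subsolution for $(\omega_0,\chi)$ in a neighborhood of $Z$.
\end{theorem}

The case $Z=M$ is Theorem \ref{subsolution}. The proof is in Section 4. It follows the scheme of resolution, gluing and extension of \cite{DemaillyPaun,Chen,Song}. It is shorter because Theorem \ref{regular} needs only the single inequality (\ref{slope}), so no stability condition has to be verified on the subvarieties of a resolution.

The substantial results quoted in the proof that (7) implies (1) are those of Yau \cite{Yau}, Siu \cite{Siu}, Hironaka (see \cite{Wlodarczyk}) and Song-Weinkove \cite{SongWeinkove}. Each is stated where it is used. We use no result of \cite{Chen} or of later work on the J-equation, nor the Demailly-P\u aun description of the K\"ahler cone.

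\section{The Monge-Amp\`ere part}

This section contains the proof of Theorem \ref{average}. By Yau's theorem \cite{Yau}, for every smooth $F>0$ with $\int_XF\,dV=1$ there is a K\"ahler form $\theta_\varphi$ with
\begin{equation}\label{yau}
\theta_\varphi^p=\Big(\int_X\theta^p\Big)F\,dV.
\end{equation}
Since $(\tr_{\theta_\varphi}\gamma)\,\theta_\varphi^p=p\gamma\wedge\theta_\varphi^{p-1}$, this form satisfies
\begin{equation}\label{mean}
\int_XF\,\tr_{\theta_\varphi}\gamma\,dV=\mu.
\end{equation}

\begin{lemma}\label{one}
There is $b\in(0,c_0)$ such that for every smooth $g>0$, some K\"ahler form $\theta_\varphi$ satisfies $\int_XgP_\gamma(\theta_\varphi)\,dV\le b\int_Xg\,dV$.
\end{lemma}
\begin{proof}
We may assume $\int_Xg\,dV=1$. If $p<n$, take $F=g$ and $b=\mu$.

Let $p=n$, and put $a=\int_X\theta^n/\int_X\gamma^n$ and $L=2\int_X\tr_\gamma\theta\,dV$. Fix $s\in(0,\frac12)$, independent of $g$, so small that
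\[\frac{\sqrt s-s}{L}\ge4\mu s\qquad\text{and}\qquad(a\sqrt s)^{-1/n}\ge4\mu.\]
Solve (\ref{yau}) with $F=(1-s)g+s$. Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $\theta_\varphi$ with respect to $\gamma$. Their product is $aF$, so $\tr_{\theta_\varphi}\gamma\ge1/\lambda_1\ge(aF)^{-1/n}$. Since $\tr_{\theta_\varphi}\gamma-P_\gamma(\theta_\varphi)=1/\lambda_n$, we get
\begin{equation}\label{gain}
F\,\tr_{\theta_\varphi}\gamma-(1-s)gP_\gamma(\theta_\varphi)=\frac{F-s}{\lambda_n}+s\,\tr_{\theta_\varphi}\gamma\ge\frac{F-s}{\lambda_n}+s(aF)^{-1/n}.
\end{equation}
Both terms on the right are positive. At a point where $\lambda_n\le L$, one of them is at least $4\mu s$: the first if $F\ge\sqrt s$, and the second if $F\le\sqrt s$. The set of such points has $dV$-measure at least $\frac12$, because
\[\int_X\lambda_n\,dV\le\int_X\tr_\gamma\theta_\varphi\,dV=\int_X\tr_\gamma\theta\,dV=\frac L2.\]
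Integrating (\ref{gain}) and using (\ref{mean}), we obtain
\[\mu-(1-s)\int_XgP_\gamma(\theta_\varphi)\,dV\ge2\mu s.\]
So we can take $b=\frac{1-2s}{1-s}\mu<\mu=c_0$.
\end{proof}

Now we prove Theorem \ref{average}. Choose smooth positive functions $g_1,g_2,\dots$ which are uniformly dense among the positive continuous functions. For fixed $j$, let $\mathcal C\subset\mathbb R^j$ be the set of $y$ for which some K\"ahler form $\theta_\varphi$ satisfies
\[\int_Xg_i\,(P_\gamma(\theta_\varphi)-b)\,dV<y_i,\qquad i=1,\dots,j.\]
This set is non-empty and open, and it is convex by Lemma \ref{P} (a).

We claim that $(\frac1j,\dots,\frac1j)\in\mathcal C$. Otherwise there is a non-zero vector $(a_i)$ with $\sum a_iy_i\ge\frac1j\sum a_i$ on $\mathcal C$. Since $\mathcal C$ is stable under increasing any coordinate, all $a_i$ are non-negative. Then $g=\sum a_ig_i$ is positive, and
\[\int_Xg\,(P_\gamma(\theta_\varphi)-b)\,dV\ge\frac1j\sum a_i>0\]
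for every K\"ahler form $\theta_\varphi$. This contradicts Lemma \ref{one}.

Let $u_j$ be a potential given by the claim, normalized by $\sup_Xu_j=0$. The required inequality then holds for each $g_i$. It follows for every continuous $g\ge0$, since for any $\eta>0$ there is an $i$ with $g\le g_i\le g+\eta$. Finally, the $\theta$-plurisubharmonic functions with supremum $0$ form a compact subset of $L^1$ \cite{GuedjZeriahi}, so we may pass to a convergent subsequence. This proves Theorem \ref{average}.

\section{Regularization}

Here we prove Theorem \ref{regular}, and then show how to smooth an admissible function. Let $b$, $u_j$ and $u$ be as in Theorem \ref{average}.

We first choose the constants. Fix finitely many coordinate charts, each containing the closed ball $\{|x|\le3\}\subset\mathbb C^p$, whose unit balls cover $X$. In a chart we identify $(1,1)$-forms with their coefficient matrices. Let $D$ be a smooth function on $X\times X$ which is positive off the diagonal and equals the squared $\gamma$-distance near it.

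In a chart, let $|x|\le2$ and $|h|\le1$. Then $D(x,x+h)$ is comparable to $|h|^2$. It vanishes to second order at $h=0$ for every $x$, so its derivatives in $x$ are also $O(|h|^2)$. Hence there is a constant $C_{3.1}$ such that, differentiating in $x$ with $h$ fixed,
\[\ddb D(x,x+h)\le C_{3.1}D(x,x+h)\,\gamma(x),\qquad\ddb|x|^2\le C_{3.1}\gamma(x).\]
It follows that for every $r>0$,
\begin{equation}\label{log}
\ddb\log(r+D(x,x+h))\le\frac{\ddb D(x,x+h)}{r+D(x,x+h)}\le C_{3.1}\gamma(x).
\end{equation}

Since $b<c_0$, we can fix $\delta>0$ so small that $b'=(1+\delta)b$ and $\eta=(1+2C_{3.1})\delta$ satisfy
\begin{equation}\label{delta}
b'\eta<1,\qquad\frac{b'}{1-b'\eta}<c_0.
\end{equation}
Next fix $t\in(0,\frac12)$ such that in each chart, for $|x|\le2$ and $|x'-x|\le2t$,
\begin{equation}\label{freeze}
\gamma(x)\le(1+\delta)\gamma(x'),\qquad\theta(x')\le\theta(x)+\delta\gamma(x).
\end{equation}
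Finally, multiply $D$ by a large constant. This does not change $C_{3.1}$, and it ensures the following: if $x$ is in the unit ball of a chart and $D(x,y)<1$, then $y$ is in that chart and $|y-x|<t$.

Now define
\[w_r(x)=\max_{y\in X}\big(u(y)-\delta\log(r+D(x,y))\big).\]
The maximum is attained and finite, because $u$ is upper semicontinuous and not identically $-\infty$. The function $w_r$ is a supremum of uniformly Lipschitz functions, so it is continuous. It increases as $r$ decreases.

\begin{proof}[Proof of Theorem \ref{regular} (i)]
Let $\nu(x)=\liminf_{y\to x}u(y)/\log|y-x|$ be the Lelong number of $u$. Siu's theorem \cite{Siu} says that $Y=\{\nu\ge2\delta\}$ is analytic. It is not all of $X$, since $\nu=0$ wherever $u$ is finite.

If $w_r(x)\le C$ for all $r$, then $u(y)\le\delta\log D(x,y)+C$ for all $y\ne x$, and so $x\in Y$. Thus $w_r$ increases to $+\infty$ at every point of $X\setminus Y$. By Dini's theorem the convergence is uniform on compact subsets.
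\end{proof}

\begin{proof}[Proof of Theorem \ref{regular} (ii)]
Suppose $w_r(x_0)>0$, and let $y_0$ attain the maximum. Since $u\le0$, we have $D(x_0,y_0)<1$. In a chart whose unit ball contains $x_0$, the vector $h=y_0-x_0$ therefore satisfies $|h|<t$. By the definition of $w_r$, for $|x-x_0|<2t$,
\begin{equation}\label{touch}
u(x+h)\le w_r(x)+\delta\log(r+D(x,x+h)),\quad\text{with equality at }x=x_0.
\end{equation}

For $0<\varepsilon<t$, let $\rho_\varepsilon$ be a smooth radial probability measure supported in $\{|z|\le\varepsilon\}$, and put $u^\varepsilon(y)=\int u(y+z)\,d\rho_\varepsilon(z)$. Given any $\sigma\in(0,t)$, define for $|x-x_0|<t$
\[f(x)=u^\varepsilon(x+h)-\delta\log(r+D(x,x+h))-\delta|x-x_0|^2+\tfrac12\delta\sigma^2.\]
Since $u$ is locally the sum of a plurisubharmonic and a smooth function, $u^\varepsilon(y_0)\to u(y_0)$. So $f(x_0)\to w_r(x_0)+\frac12\delta\sigma^2$ as $\varepsilon\to0$. The right side of (\ref{touch}) is continuous, so averaging (\ref{touch}) gives $f\le w_r-\frac12\delta\sigma^2+o(1)$ uniformly on the sphere $|x-x_0|=\sigma$. Fix $\varepsilon$ so small that $f(x_0)>w_r(x_0)$ and $f<w_r$ on this sphere.

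It remains to check that $f$ is a subsolution. Fix $x$ with $|x-x_0|<t$, and consider the matrices
\[A_j=\int\theta_{u_j}(x+h+z)\,d\rho_\varepsilon(z).\]
Since $u_j\to u$ in $L^1$, they converge to
\[A=\int\theta(x+h+z)\,d\rho_\varepsilon(z)+(\ddb u^\varepsilon)(x+h).\]
By Jensen's inequality and (\ref{freeze}),
\[P_{\gamma(x)}(A_j)\le(1+\delta)\int P_\gamma(\theta_{u_j})(x+h+z)\,d\rho_\varepsilon(z).\]
The last integral has the form $\int_XgP_\gamma(\theta_{u_j})\,dV$, where $g\ge0$ is smooth, independent of $j$, and has integral $1$. Theorem \ref{average} gives $\limsup_jP_{\gamma(x)}(A_j)\le b'$. By Lemma \ref{P}, $A$ is positive definite and $P_{\gamma(x)}(A)\le b'$.

On the other hand, (\ref{freeze}), (\ref{log}) and the bound on $\ddb|x|^2$ give
\[\theta_f(x)\ge A-(\delta+2C_{3.1}\delta)\gamma(x)=A-\eta\gamma(x).\]
By Lemma \ref{P} (c) and (\ref{delta}), $\theta_f(x)>0$ and $P_{\gamma(x)}(\theta_f(x))<c_0$.
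\end{proof}

The next lemma is Richberg's patching argument \cite{Richberg}.

\begin{lemma}\label{patch}
Let $N$ be a complex manifold of dimension at most $n$ with K\"ahler forms $(\theta,\gamma)$, and let $K\subset N$ be compact. Suppose that a continuous function $w$ on $N$ is admissible at every point of $K$ and is a subsolution on $N\setminus K$. Then there is a subsolution on $N$ which equals $w$ outside a compact set.
\end{lemma}
\begin{proof}
By compactness, there are $\tau>0$ and finitely many pairs $(B_i,f_i)$, $i=1,\dots,m$, as in Definition \ref{admissible}, such that $f_i<w-\tau$ on $\partial B_i$ and the open sets $\{x\in B_i:f_i(x)>w(x)+\tau\}$ cover $K$. Put $B_0=N\setminus K$ and $f_0=w$.

We use the regularized maximum (Lemma I.5.18 of \cite{Demailly}). The number $\widetilde\max(t_1,\dots,t_k)$ is the mean of $\max_i(t_i+\xi_i)$, where the $\xi_i$ are independent and have a fixed smooth even density supported in $[-\frac\tau2,\frac\tau2]$. It is smooth, convex and non-decreasing, and its first derivatives add up to $1$. It is the identity for $k=1$, and a variable lying more than $\tau$ below another one may be omitted. Define
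\[\varphi(x)=\widetilde\max\{f_i(x):0\le i\le m,\ x\in B_i\}.\]

If $x\in\partial B_i$ for some $i\ge0$, then there is a $j$ with $x\in B_j$ and $f_j(x)>f_i(x)+\tau$. For $i=0$ this holds because $x\in K$. For $i\ge1$ it holds because $\max\{f_j(x):x\in B_j\}\ge w(x)$ everywhere. So near each point, $\varphi$ is the regularized maximum of a fixed family of subsolutions. In particular $\varphi$ is smooth, and
\[\theta_\varphi\ge\sum_i\frac{\partial\widetilde\max}{\partial t_i}\,\theta_{f_i}.\]
By Lemma \ref{P} (a), $\varphi$ is a subsolution. It equals $w$ outside $\overline{B_1}\cup\dots\cup\overline{B_m}$.
\end{proof}

\section{Induction on subvarieties}

In this section we prove Theorem \ref{induction}. We need the following standard consequence of resolution of singularities.

\begin{lemma}\label{resolution}
Let $V\subsetneq M$ be an irreducible subvariety. Let $S\subset M$ be an analytic set which contains the singular locus of $V$ but does not contain $V$, and put $N=V\setminus S$. Then there are a compact connected K\"ahler manifold $(X,\kappa)$, a modification $\pi:X\to V$ which identifies $\pi^{-1}(N)$ with $N$, and a smooth function $\psi\le0$ on $N$, such that
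\[\omega_0|_N+\ddb\psi\ge\kappa\quad\text{on }N\]
and all the sets $\{\psi\ge-C\}$ are compact.
\end{lemma}
\begin{proof}
By Hironaka's theorem (see \cite{Wlodarczyk}), there is a finite sequence of blow-ups $\pi:\tilde M\to M$, with smooth centers disjoint from the regular part of $V$, such that the strict transform $X$ of $V$ is smooth.

Consider one blow-up, with exceptional divisor $E$ and canonical section $e$ of $\mathcal O(E)$. For a suitable Hermitian metric, the pull-back of a K\"ahler form plus a small positive multiple of $\ddb\log|e|^2$ extends across $E$ as a K\"ahler form (Lemma 3.5 of \cite{DemaillyPaun}). By iteration, $\tilde M$ has a K\"ahler form $\kappa_1$ which equals $\pi^*\omega_0+\ddb\psi_1$ off the exceptional divisors, where $\psi_1$ is smooth and bounded above.

There is also a smooth function $\psi_2$ on $M\setminus S$ which tends to $-\infty$ along $S$ and satisfies $\ddb\psi_2\ge-\omega_0$. It is a small multiple of the function with logarithmic poles along $S$ in Lemma 2.1 (i) of \cite{DemaillyPaun}. Take $\kappa=\frac12\kappa_1|_X$, and let $\psi$ be $\frac12(\psi_1+\psi_2)|_N$ minus a large constant.
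\end{proof}

We argue by induction on $p=\dim Z$ and, for fixed $p$, on the number of $p$-dimensional components of $Z$. If $Z$ is finite or empty, take a function equal to a large multiple of $|z|^2$ in coordinates near each point of $Z$.

Let $p\ge1$, and let $V$ be a $p$-dimensional irreducible component of $Z$. Let $S$ be the union of the singular locus of $V$ and the other components of $Z$. Then $N=V\setminus S=Z\setminus S$ is a closed submanifold of $M\setminus S$.

If $p<n$, take $X,\pi,\kappa,\psi$ from Lemma \ref{resolution}, and consider the K\"ahler forms
\[\theta=(1-s)\pi^*\omega_0+s\kappa,\qquad\gamma=\pi^*\chi+s\kappa,\qquad0<s<1.\]
As $s\to0$, the number $\mu$ tends to $p\int_V\chi\wedge\omega_0^{p-1}/\int_V\omega_0^p$, which is less than $c_0$ by (\ref{numerical}). Fix $s$ so that $\mu<c_0$. If $p=n$, take $X=N=M$, $\pi=\mathrm{id}$, $(\theta,\gamma)=(\omega_0,\chi)$, $s=0$ and $\psi=0$. In both cases (\ref{slope}) holds, and on $N$ we have
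\begin{equation}\label{compare}
\omega_0|_N+s\ddb\psi\ge\theta,\qquad\chi|_N\le\gamma.
\end{equation}

Let $Y$ and $w_r$ be given by Theorem \ref{regular}. The set $\pi(Y)$ is analytic by Remmert's proper mapping theorem, and its dimension is less than $p$. So the induction hypothesis applies to $S\cup\pi(Y)$. It gives a smooth function $v$ on $M$ which is a subsolution for $(\omega_0,\chi)$ on an open set $U\supset S\cup\pi(Y)$. After adding a constant, we may assume $v>0$ on $M$.

\medskip
\noindent\emph{Gluing on $N$.} The set $Z\setminus U$ is a compact subset of $N\setminus Y$. By Theorem \ref{regular} (i), we can fix $r$ such that $w_r+s\psi>v$ on it. Define
\[w=\max\{w_r+s\psi,\ v\}\ \text{ on }N,\qquad K=\{x\in N:w_r+s\psi\ge v\}.\]
The set $K$ is compact. This is clear if $p=n$, and for $p<n$ it follows from the boundedness of $w_r$ and the last property of $\psi$. We check the hypotheses of Lemma \ref{patch} for the pair $(\omega_0|_N,\chi|_N)$.

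The set $N\setminus K$ lies in $U$, and $w=v$ there. So $w$ is a subsolution on $N\setminus K$ by Lemma \ref{P} (a).

At a point $x_0\in K$ we have $w_r\ge v-s\psi>0$, so $w_r$ is admissible for $(\theta,\gamma)$. By (\ref{compare}), if $f$ is a local subsolution for $(\theta,\gamma)$, then $f+s\psi$ is one for $(\omega_0|_N,\chi|_N)$. Hence $w_r+s\psi$ is admissible for this pair at $x_0$. So is $w$, because $w\ge w_r+s\psi$ with equality at $x_0$.

Lemma \ref{patch} now gives a subsolution $\varphi$ for $(\omega_0|_N,\chi|_N)$ such that $\varphi-v$ has compact support in $N$. If $p=n$, we are done.

\medskip
\noindent\emph{Extension from $N$.} Let $p<n$. Extend $\varphi-v$ to a smooth function with compact support in $M\setminus S$, and add $v$. We obtain a smooth function $\Phi$ on $M$ which equals $\varphi$ on $N$ and equals $v$ near $S$.

Let $q=\sum_a\zeta_a\sum_k|g_{a,k}|^2$, where $(\zeta_a)$ is a finite partition of unity on $M$ and the $g_{a,k}$ generate the ideal of $Z$ near the support of $\zeta_a$. At points of $Z$,
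\[Q:=\ddb q=\sum_a\zeta_a\sum_k\sqrt{-1}\,\partial g_{a,k}\wedge\overline{\partial g_{a,k}}\ge0,\]
and at a point $x\in N$ the kernel of $Q$ is $T_xN$. Put $H=\omega_0+\ddb\Phi$. We claim that at each $x\in Z$, for all large $\Lambda$,
\begin{equation}\label{extend}
H+\Lambda Q>0\qquad\text{and}\qquad P_\chi(H+\Lambda Q)<c_0.
\end{equation}

If $x\in S$, this holds for all $\Lambda\ge0$, because $\Phi=v$ near $x$. If $x\in N$, then $H$ is positive on $T=T_xN$, so $T$ has an $H$-orthogonal complement $T'$ in $T_xM$. The form $H+\Lambda Q$ is block diagonal on $T\oplus T'$. Its first block is $H|_T$, and the eigenvalues of its second block tend to $+\infty$. So it is positive for large $\Lambda$, and since $p<n$,
\[P_\chi(H+\Lambda Q)\le\tr_{H+\Lambda Q}\chi\longrightarrow\tr_{H|_T}(\chi|_T)=P_{\chi|_T}(H|_T)<c_0.\]
This proves the claim.

Condition (\ref{extend}) is open in $x$, and on $Z$ it is preserved when $\Lambda$ increases. By compactness, one $\Lambda$ works on all of $Z$, and then on a neighborhood of $Z$. Thus $\Phi+\Lambda q$ is the required function. This completes the proofs of Theorem \ref{induction} and Theorem \ref{subsolution}.

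\section{The stability conditions}

We now deduce Theorem \ref{main}.

Conditions (1) and (2) concern the same equation. They are equivalent to (3) because the first variation of $\mathcal J_\chi$ is
\[\frac{d}{dt}\mathcal J_\chi(\varphi_t)=\frac1{n!}\int_M\dot\varphi_t\,(n\chi\wedge\omega_{\varphi_t}^{n-1}-c_0\omega_{\varphi_t}^n).\]
Uniqueness is automatic. The difference of two solutions satisfies a linear elliptic equation with no zeroth order term, so it is constant by the strong maximum principle.

For $(1)\Rightarrow(4)\Rightarrow(5)$ we quote the same earlier results as \cite{Chen}. By Propositions 21 and 22 of \cite{CollinsSzekelyhidi}, the J-equation is solvable if and only if $\mathcal J_\chi\ge\epsilon I-C$ for some $\epsilon>0$ and $C$, where $I(\varphi)=\int_M\varphi(\omega_0^n-\omega_\varphi^n)$. Integration by parts gives $\int_M\varphi\,\omega_0^k\wedge\omega_\varphi^{n-k}\le\int_M\varphi\,\omega_0^n$, and so
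\[n!\,\mathcal J_{\omega_0}(\varphi)=\frac1{n+1}\sum_{k=0}^n\int_M\varphi\,\omega_0^k\wedge\omega_\varphi^{n-k}-\int_M\varphi\,\omega_\varphi^n\le I(\varphi).\]
Hence (1) implies (4). Corollary 6.5 of \cite{DervanRoss} states that coercivity implies uniform J-stability, which is $(4)\Rightarrow(5)$. Condition (6) is a special case of (5).

The implication $(6)\Rightarrow(7)$ is the computation of Lejmi and Sz\'ekelyhidi \cite{LejmiSzekelyhidi}, which we give in the K\"ahler setting. For $p=n$, (7) is the definition of $c_0$. By additivity we may therefore assume that $V$ is irreducible of dimension $1\le p<n$. Up to a positive factor depending only on $n$,
\[J_{[\chi]}(\mathcal X,\Omega)=[\Omega]^n\cdot[\chi]-\frac{c_0}{n+1}[\Omega]^{n+1},\]
computed on a smooth model dominating $\mathcal X$ and $M\times\mathbb P^1$. This number does not change when a multiple of the fiber class is added to $[\Omega]$. So for the degeneration to the normal cone of $V$ we may take $[\Omega]=[\omega_0]-s[E]$, where $s>0$ is small and $E$ is the divisor defined by the pull-back of the ideal of $V\times\{0\}$.

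Let $k=n+1-p$ be the codimension of $V\times\{0\}$. For $j\ge1$, the push-forward of $(-E)^j$ to $M\times\mathbb P^1$ is a class of dimension $n+1-j$ supported on $V\times\{0\}$. It therefore vanishes for $j<k$. For $j=k$ it is $-[V\times\{0\}]$, as one computes over the regular part of $V$. Expanding in $s$ and using $\binom n{p-1}=\frac p{n+1}\binom{n+1}p$, we get
\[J_{[\chi]}(\mathcal X,\Omega)=\frac{s^k}{n+1}\binom{n+1}p\int_V\big(c_0\omega_0^p-p\chi\wedge\omega_0^{p-1}\big)+O(s^{k+1}).\]
For $J_{[\omega_0]}$ the same formula holds with the integrand $(n-p)\omega_0^p$. Dividing the inequality in (6) by $s^k$ and letting $s\to0$ gives (7).

Finally, assume (7). If $n=1$, then $\chi/c_0\in[\omega_0]$ is a solution. If $n\ge2$, then (\ref{numerical}) holds, and Theorem \ref{subsolution} gives a K\"ahler form in $[\omega_0]$ satisfying (\ref{cone}). Theorem 1.1 of \cite{SongWeinkove} states that the J-equation has a smooth solution if and only if such a form exists. So (1) holds, and Theorem \ref{main} is proved.

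\begin{remark}
The last paragraph uses only (\ref{numerical}), which in turn follows from (7). So (\ref{numerical}) is also equivalent to (1)--(7). This is the original conjecture of \cite{LejmiSzekelyhidi}, first proved in \cite{Song}.
\end{remark}

\end{document}
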